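\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\oO}{\overline{O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}

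\title{\bf WEYL GROUP SYMMETRY AND THE\\ GEOMETRIC SATAKE EQUIVALENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $G$ be a split semisimple group. The compactly supported functions on
$G(\mathbb F_q((z)))$ that are bi-invariant under $G(\mathbb F_q[[z]])$ form
an algebra under convolution. By Satake's theorem, this algebra is the
complexified representation ring of the Langlands dual group $G^\vee$. The
dictionary between functions and sheaves turns such functions into perverse
sheaves on the Grassmannian $\Gr$ of the loop group. Over the complex numbers
one obtains a semisimple category $P(\Gr)$, and Satake's isomorphism lifts to
the following statement, the main theorem of Ginzburg's paper
\cite[Theorem 1.4.1]{Gi}.

\smallskip
\emph{Hyper-cohomology identifies the category $P(\Gr)$, equipped with
convolution, with the tensor category of finite-dimensional representations
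of $G^\vee$. The intersection cohomology of the Schubert variety attached to a
dominant coweight $\lambda$ becomes the irreducible representation with
highest weight $\lambda$.}
\smallskip

\noindent Our purpose is to give a short proof of this theorem.

The numerical form of the theorem is due to Lusztig \cite{Lu}, and the
argument of \cite{Gi} relies on it. Mirkovi\'c and Vilonen \cite{MV} found an
independent proof; its characteristic zero case is worked out in
\cite[Part I]{BR}. Later proofs, in various settings, are due to Richarz
\cite{Ri}, Zhu \cite{Zh}, and Fargues and Scholze \cite{FS}. All of them
contain three steps. One constructs a commutativity constraint, usually by
Drinfeld's fusion over a curve. One applies Tannakian reconstruction to get a
group scheme. Finally, one shows that this group scheme is connected and
reductive, and computes its root datum. (In type $A$, Elias \cite{El} has a
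different approach, by generators and relations.)

The proof below contains none of these steps. It studies a single operator,
the equivariant first Chern class $c$ of the determinant bundle, acting on the
torus-equivariant cohomology of a sheaf $A\in P(\Gr)$. This cohomology is a
free module over the ring of polynomials on a Cartan subalgebra $\fh$ of
$\Lie G^\vee$, and it has two natural bases. In the first, which comes from
the attracting sets of the torus, the matrix of $c$ at $t\in\fh$ is
\[
t+e_1+\dots+e_r ,
\]
where $e_i$ raises weights by the $i$-th simple root of $G^\vee$. In the
second, which comes from $G$-equivariant cohomology, the matrix of $c$ is
invariant under the Weyl group. Its derivative across the $i$-th wall
therefore vanishes. Read in the first basis, this vanishing produces an
operator $f_i$ with $[e_j,f_i]=\delta_{ij}h_i$. So $G^\vee$ acts on
$H^\bullet(A)$, by Serre's theorem. Irreducibility and compatibility with
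convolution are then read off from the eigenvalues of $c$.

The one deep result we use is the decomposition theorem. We do not need
Lusztig's results, Braden's theorem on hyperbolic localization, semismallness
of convolution, restriction to Levi subgroups, or any case analysis. As in
\cite{Gi}, the coefficients are complex; the integral and modular versions of
the theorem proved in \cite{MV} are not treated.

The closest earlier work is Vasserot's note \cite{Va}. With the equivalence
already known, he constructs Chevalley generators on $H^\bullet(A)$ by Levi
restriction and the hard Lefschetz theorem. He checks $[e_j,f_i]=0$ by
reducing to minuscule and quasi-minuscule coweights in rank two. Several other
ingredients are borrowed, although we prove them again. The dimension bound
and the weight spaces of section 2 are due to Mirkovi\'c and Vilonen
\cite[\S3]{MV}. The first basis is that of Yun and Zhu \cite[\S2]{YZ}. The
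formula $c=t+\sum e_i$ appears in \cite[\S5.4]{Gi} and \cite[\S5]{YZ}, and the
$G$-equivariant theory and the Weyl group symmetry are studied in
\cite{BF,GR}, in each case as consequences of the equivalence. The treatment
of convolution by based loops is taken from \cite{Gi}, and the irreducibility
argument is in the spirit of \cite{Gi2}. What we have not found elsewhere is
Proposition \ref{chevalley}, which lets one run these ideas in the opposite
direction, and the averaging argument in Proposition \ref{concentration}.

Section 1 fixes notation and states the theorem. Sections 2 and 3 construct
the two bases. Section 4, which is linear algebra, produces the action of
$G^\vee$, and section 5 completes the proof. The general theorems that we
quote are stated in the appendix and referred to as (A1)--(A5).

\bigskip
\centerline{\bf Contents}
\medskip
{\small
\begin{tabular}{ll}
1. & \textsc{Main results}\\
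2. & \textsc{Cohomology of attracting sets}\\
3. & \textsc{The equivariant Chern class}\\
4. & \textsc{Weyl group symmetry and the Chevalley relations}\\
5. & \textsc{Irreducibility and convolution}\\
6. & \textsc{Appendix: General theorems}
\end{tabular}}

\section{Main results}

\subsection{The dual group}

Let $G$ be a connected complex semisimple group with Lie algebra $\fg$. Fix a
Borel subgroup $TN$, with maximal torus $T$ and unipotent radical $N$. Let $W$
be the Weyl group and $w_0$ its longest element. Put $\ft=\Lie T$, and let
$\Phi\subset\ft^*$ be the set of roots. The Killing form on $\ft$ is
$\kappa(x,y)=\sum_{a\in\Phi}a(x)a(y)$.

The lattice $X=X_*(T)\subset\ft$ is the character lattice of a maximal torus
of $G^\vee$, whose Lie algebra is $\fh=\ft^*$. Our notation is adapted to
$G^\vee$. Thus $\alpha_1,\dots,\alpha_r\in X$ are the simple roots of $G^\vee$
(the simple coroots of $G$), and $h_1,\dots,h_r\in\fh$ are its simple coroots
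(the simple roots of $G$). We write $\mu\le\nu$ if $\nu-\mu$ is a sum of
$\alpha_i$'s. Let $h\in\fh$ be the sum of the positive roots of $G$, and put
$|\mu|=\mu(h)$. Then $|\alpha_i|=2$ and $|w_0\mu|=-|\mu|$.

Fix Chevalley generators $e_i,f_i,h_i$ of $\fg^\vee=\Lie G^\vee$. Let
$\Rep(G^\vee)$ be the category of finite-dimensional rational representations.
For $\lambda$ in the set $X^+$ of dominant weights, $V_\lambda$ is the
irreducible representation with highest weight $\lambda$.

\subsection{The Grassmannian}\label{grass}

Put $\cK=\C((z))$, $\cO=\C[[z]]$ and $\Gr=G(\cK)/G(\cO)$. We use the following
standard geometry; see \cite[Ch.~8]{PS}, \cite[Ch.~7, 13]{Ku} and
\cite[\S2]{MV}.

\smallskip
(a) \emph{Orbits.} The $T$-fixed points of $\Gr$ are the cosets of the loops
$z^\mu$, $\mu\in X$; we denote them simply by $\mu$. The $G(\cO)$-orbits are
the sets $O_\lambda=G(\cO)\cdot\lambda$, $\lambda\in X^+$. The orbit
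$O_\lambda$ is smooth and simply connected, has dimension $|\lambda|$, and has
fixed point set $W\lambda$. Its closure $\oO_\lambda$ is a projective variety,
the union of the $O_\mu$ with $\mu\in X^+$, $\mu\le\lambda$. Hence the fixed
point set $\Pi_\lambda$ of $\oO_\lambda$ is the set of weights of $V_\lambda$.

\smallskip
(b) \emph{Attracting sets.} Let $I\subset G(\cO)$ be the preimage of $N$. Put
$S_\mu=N(\cK)\cdot\mu$ and $C_\mu=I\cdot\mu$. The Iwasawa and Bruhat
decompositions say that $\Gr=\bigsqcup S_\mu=\bigsqcup C_\mu$. Any strictly
dominant $\xi\in X$ contracts $N(\cK)$, so
\[
S_\mu=\{x\in\Gr\mid \lim_{s\to0}\xi(s)x=\mu\}.
\]
Let $\C^*$ act by rotating the loop. If $n>a(\xi)$ for all $a\in\Phi$, the
cocharacter $(\xi,n)$ of $T\times\C^*$ contracts $I$, so its attracting sets
are the $C_\mu$.

\smallskip
(c) \emph{Resolutions.} The Bott--Samelson resolution
$\pi:Z\to\oO_\lambda$ is equivariant for $T\times\C^*$. The variety $Z$ is a
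tower of $\PP^1$-bundles, and at each stage the torus acts on the fibre over a
fixed point through a character $(a,k)$ with $a\in\Phi$, $k\in\mathbb Z$. Such
a character pairs non-trivially with both $(\xi,0)$ and $(\xi,n)$. So each of
these two cocharacters has finitely many fixed points on $Z$.

\smallskip
(d) \emph{The determinant bundle.} For large $d$, the map
$g\mapsto\Ad(g)\fg(\cO)$ embeds $\oO_\lambda$ in a Grassmannian of subspaces
of $z^{-d}\fg(\cO)/z^d\fg(\cO)$. Pl\"ucker coordinates then give a
$G$-equivariant embedding $\oO_\lambda\subset\PP(E)$, where $E$ is a
$G$-module. The hyperplane bundles define a $G$-equivariant line bundle $\cL$
on $\Gr$. The line in $E$ that represents a fixed point $\mu$ has $T$-weight
\begin{equation}\label{weight}
\sum_{a\in\Phi}\bigl(d-a(\mu)\bigr)\,a=-\kappa(\mu,\cdot).
\end{equation}

(e) \emph{Based loops.} Let $K\subset G$ be a maximal compact subgroup such
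that $T_c=T\cap K$ is a maximal torus of $K$. Let $\Omega$ be the topological
group of polynomial loops $x:S^1\to K$ with $x(1)=1$. The natural map
$\Omega\to\Gr$ is a homeomorphism. It turns conjugation by $K$ into left
translation, and it identifies $X$ with a subgroup of $\Omega$.

\subsection{Convolution}

Sheaves have complex coefficients. Let $\IC_\lambda$ be the intersection
complex of $\oO_\lambda$, normalized to be perverse. Following \cite{Gi}, let
$P(\Gr)$ be the category of finite direct sums of the $\IC_\lambda$, and put
\[
A*B=m_*(A\boxtimes B),
\]
where $m:\Gr\times\Gr\to\Gr$ is the group law of $\Omega$. This agrees with
the usual algebraic convolution, see \S\ref{convolution}. The group law makes
$*$ associative, with unit $\IC_0$. The K\"unneth isomorphism for
hyper-cohomology,
\begin{equation}\label{kunneth}
H^\bullet(A)\otimes H^\bullet(B)\xrightarrow{\ \sim\ }
H^\bullet(A\boxtimes B)=H^\bullet(A*B),
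\end{equation}
is natural and respects associativity and units.

\subsection{The equivalence}

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[\rm(i)] The category $P(\Gr)$ is stable under convolution.
\item[\rm(ii)] For $A\in P(\Gr)$ there is a functorial action of $G^\vee$ on
$H^\bullet(A)$ for which the maps \eqref{kunneth} are equivariant. The
resulting monoidal functor $P(\Gr)\to\Rep(G^\vee)$ is an equivalence, and it
sends $\IC_\lambda$ to $V_\lambda$.
\item[\rm(iii)] There is exactly one commutativity constraint $A*B\cong B*A$
that induces the flip $x\otimes y\mapsto y\otimes x$ on hyper-cohomology. With
it, $P(\Gr)$ is a rigid tensor category, and {\rm(ii)} is an equivalence of
tensor categories under which $H^\bullet$ becomes the forgetful functor.
\end{enumerate}
\end{theorem}

The construction also shows that $H^k(A)$ is the $k$-eigenspace of $h$, and
that $c_1(\cL)$ acts as the principal nilpotent $\sum e_i$. In \S\ref{gelfand}
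we check that the constraint in (iii) is the one given by the anti-involution
of \cite[\S2.3]{Gi}, once signs are suitably normalized.

\section{Cohomology of attracting sets}

In this section we fix $\lambda\in X^+$, put $A=\IC_\lambda$, and write
$S_\mu$ for $S_\mu\cap\oO_\lambda$. This set is non-empty exactly when
$\mu\in\Pi_\lambda$.

\subsection{}
The first lemma, and the use of hyperplane sections to prove it, come from
\cite[\S3]{MV}.

\begin{lemma}\label{dimension}
Let $\mu\in\Pi_\lambda$.
\begin{enumerate}
\item[\rm(i)] If $S_\nu$ meets the closure of $S_\mu$, then $\nu\le\mu$.
\item[\rm(ii)] $2\dim S_\mu\le|\lambda|+|\mu|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xi\in X$ be strictly dominant. By \eqref{weight}, the least
$\xi$-weight occurring in a vector of $E$ that represents a point of $S_\mu$
is $-\kappa(\mu,\xi)$. No smaller weight can occur on the closure of $S_\mu$.
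Thus $\kappa(\mu-\nu,\xi)\ge0$ for every such $\xi$. Since $\mu-\nu$ is an
integral combination of the $\alpha_i$, we get $\nu\le\mu$.

(ii) Choose $\xi\in X$ so that $\kappa(\xi,\cdot)$ is a positive multiple of
$h$; it is strictly dominant. Let $Y$ be the closure of $S_\mu$. Its fixed
points $\nu$ satisfy $w_0\lambda\le\nu\le\mu$, so $|\nu|$ takes at most
$1+(|\lambda|+|\mu|)/2$ values on them. The fixed points with a given value
lie in one $\xi$-eigenspace of $E$, so some $\xi$-stable hyperplane misses all
of them. Choose one such hyperplane for each value. Their common intersection
with $Y$ is closed and $\xi$-stable and contains no point of $X$, hence is
empty. As $Y$ is projective, $\dim Y$ is less than the number of hyperplanes.
\end{proof}

\subsection{}
Call a locally closed subset of $\oO_\lambda$ \emph{admissible} if it is a
union of sets $S_\mu$ or a union of sets $C_\mu$. In particular, locally
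closed unions of $G(\cO)$-orbits are admissible. The next lemma is a form of
the usual parity vanishing, cf.\ \cite{KL,Sp}.

\begin{lemma}\label{parity}
If $Y$ is admissible, then $H^k_c(Y,A)=0$ unless $k\equiv|\lambda|\pmod 2$.
\end{lemma}

\begin{proof}
The set $Y$ is a union of attracting sets for one of the two cocharacters of
\S\ref{grass}(b). The same is then true of $\pi^{-1}(Y)\subset Z$. By
\S\ref{grass}(c) and (A2), the variety $\pi^{-1}(Y)$ is paved by affine
spaces, so its compactly supported cohomology is even. By (A1), $A$ is a
direct summand of $\pi_*\C_Z[|\lambda|]$. Hence $H^k_c(Y,A)$ is a direct
summand of $H_c^{k+|\lambda|}(\pi^{-1}(Y))$.
\end{proof}

\subsection{}
The following statement is contained in \cite[Theorem 3.5]{MV}. The proof
there uses hyperbolic localization; we compute an average instead.

\begin{prop}\label{concentration}
The space $H^\bullet_c(S_\mu,A)$ is concentrated in degree $|\mu|$. For
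$\mu=\lambda$ it is one-dimensional.
\end{prop}

\begin{proof}
On an orbit $O_\nu$ the cohomology sheaves of $A$ are constant and lie in
degrees $\le-|\nu|$. By Lemma \ref{dimension}(ii), applied with $\nu$ in place
of $\lambda$, the set $S_\mu\cap O_\nu$ is empty or has real dimension at most
$|\nu|+|\mu|$. Therefore $H_c^k(S_\mu,A)=0$ for $k>|\mu|$.

Put $n_\mu=\dim H_c^\bullet(S_\mu,A)$, and write $A_\nu$ for the stalk at
$\nu$. The only fixed point in $S_\mu$ is $\mu$. So Lemma \ref{parity} and
(A4) give
\[
(-1)^{|\lambda|}n_\mu=\sum_{\nu\in X^+}\chi_c(S_\mu\cap O_\nu)\,\chi(A_\nu)
=\chi(A_\mu).
\]
Thus $n_\lambda=1$. Also $n_{w_0\mu}=n_\mu$, since $\mu$ and $w_0\mu$ lie in
the same orbit. It follows that $\sum_\mu|\mu|\,n_\mu=0$.

By Lemma \ref{dimension}(i), the $S_\mu$ are the successive differences of a
filtration of $\oO_\lambda$ by closed subsets. The connecting maps vanish by
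Lemma \ref{parity}, so $\dim H^k(A)=\sum_\mu\dim H_c^k(S_\mu,A)$. Poincar\'e
duality gives $\dim H^k(A)=\dim H^{-k}(A)$. Hence
\[
0=\sum_k k\dim H^k(A)=\sum_\mu\sum_{k\le|\mu|}k\dim H_c^k(S_\mu,A)
\le\sum_\mu|\mu|\,n_\mu=0 .
\]
Equality forces $H_c^k(S_\mu,A)=0$ for $k<|\mu|$.
\end{proof}

\section{The equivariant Chern class}

Put $R=H^\bullet(BT)=\Sym(\ft^*)$, and let $R_+$ be its augmentation ideal. We
use $\kappa$ to identify $R$, compatibly with $W$, with
$\Sym(\ft)=\C[\fh]$. Elements of $X$ thus become elements of $R$ of degree
$2$. Let $c$ be the equivariant first Chern class of $\cL$. By \eqref{weight},
\begin{equation}\label{restriction}
\text{the restriction of $c$ to the fixed point $\mu$ is $\mu\in R$.}
\end{equation}

\subsection{}
All $R[c]$-modules below are graded, with $\deg c=2$, and free of finite rank
over $R$. Morphisms preserve degrees. For such a module $M$, let $\Spec M$ be
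the set of roots of the characteristic polynomial of $c$. For $U\subset X$,
let $M_U$ consist of the elements killed by some product of operators $c-\nu$
with $\nu\in U$. This submodule is functorial in $M$. It equals $M$ if
$\Spec M\subset U$, and it is zero if $U\cap\Spec M=\emptyset$. So, for an
exact sequence $0\to M'\to M\to M''\to0$ of such modules,
\begin{equation}\label{separate}
\Spec M'\subset U\ \text{ and }\ U\cap\Spec M''=\emptyset
\quad\Longrightarrow\quad M'=M_U .
\end{equation}
We write $M_{\ge\mu}$ when $U=\{\nu\mid\nu\ge\mu\}$, and similarly $M_{>\mu}$.

An \emph{$e$-module} is a finite-dimensional graded space
$V=\bigoplus_{\mu\in X}V(\mu)$ with an operator $e=e_1+\dots+e_r$, where
$e_iV(\mu)\subset V(\mu+\alpha_i)$. Morphisms preserve the grading and commute
with $e$. On a tensor product, $e$ acts by $e\otimes1+1\otimes e$. We let
$t\in\fh$ act on $V(\mu)$ by the scalar $\mu(t)$. Every representation of
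$G^\vee$ is an $e$-module in the obvious way.

To an $e$-module $V$ we attach the $R[c]$-module $\wt V=R\otimes V$, where
$V(\mu)$ is placed in degree $|\mu|$ and
\[
c\,(1\otimes v)=\mu\otimes v+1\otimes ev,\qquad v\in V(\mu).
\]
In other words, $c$ acts on the fibre at $t\in\fh$ by $t+e$. This operator is
triangular, so $\Spec\wt V$ is the set of weights of $V$.

\begin{lemma}\label{tilde}
\leavevmode
\begin{enumerate}
\item[\rm(i)] The functor $V\mapsto\wt V$ is fully faithful.
\item[\rm(ii)] If $V'\ne0$ and the shifted module $\wt{V'}[n]$ is a direct
summand of $\wt V$, then $n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{separate}, $\wt V_{\ge\mu}=\bigoplus_{\nu\ge\mu}R\otimes V(\nu)$,
and similarly for $\wt V_{>\mu}$. So $V(\mu)$ is the part of degree $|\mu|$ in
$\wt V_{\ge\mu}$, and $e$ is given on it by $c-\mu$. This proves (i). For
(ii), apply the additive functor
$M\mapsto(M_{\ge\mu}/M_{>\mu})\otimes_RR/R_+$, where $\mu$ is a weight of
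$V'$. It sends $\wt V$ to $V(\mu)$ in degree $|\mu|$, and $\wt{V'}[n]$ to
$V'(\mu)$ in degree $|\mu|-n$.
\end{proof}

\subsection{}\label{first}
Objects and morphisms of $P(\Gr)$ are canonically $G$-equivariant. By Lemma
\ref{parity} and (A3), $H_T^\bullet(A)$ is free over $R$ for every
$A\in P(\Gr)$, and its reduction modulo $R_+$ is $H^\bullet(A)$.

More generally, let $A=\IC_\lambda$, and put $M(Y)=H^\bullet_{T,c}(Y,A)$ for
admissible $Y$. These modules have three properties.
\begin{enumerate}
\item[(a)] $M(Y)$ is free over $R$, and $M(Y)/R_+M(Y)=H_c^\bullet(Y,A)$.
\item[(b)] If $Y'\subset Y$ is open, and $Y'$ and $Y\setminus Y'$ are
admissible, then the sequence $0\to M(Y')\to M(Y)\to M(Y\setminus Y')\to0$ is
exact.
\item[(c)] $M(Y)$ is killed by $\prod_{\nu\in Y^T}(c-\nu)$.
\end{enumerate}
Indeed, (a) follows from Lemma \ref{parity} and (A3). It shows that all the
modules live in degrees of one parity, which gives (b). Property (c) follows
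from freeness, (A4) and \eqref{restriction}.

For any $A\in P(\Gr)$ define
\[
F(A)(\mu)=\text{the part of degree $|\mu|$ in }H_T^\bullet(A)_{\ge\mu},
\qquad F(A)=\bigoplus_{\mu\in X}F(A)(\mu).
\]

\begin{prop}\label{normal}
The operators $c-\mu$ on the spaces $F(A)(\mu)$ make $F(A)$ an $e$-module,
functorially in $A$. Multiplication is an isomorphism of $R[c]$-modules
\[
\wt{F(A)}\xrightarrow{\ \sim\ }H_T^\bullet(A).
\]
In particular, reduction modulo $R_+$ identifies $F(A)$ with $H^\bullet(A)$.
The weights of $F(\IC_\lambda)$ lie in $\Pi_\lambda$, and $\lambda$ has
multiplicity one.
\end{prop}

\begin{proof}
Functoriality is clear from the definition, so we may take $A=\IC_\lambda$.
Write $M=H_T^\bullet(A)$ and $V=F(A)$. By (c), $M_U$ depends only on
$U\cap\Pi_\lambda$.

Let $U$ be an upper subset of $\Pi_\lambda$, that is, one which contains every
element of $\Pi_\lambda$ lying above one of its own. The set
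$S_U=\bigcup_{\nu\in U}S_\nu$ is open in $\oO_\lambda$ by Lemma
\ref{dimension}(i). By (b), (c) and \eqref{separate} we have $M_U=M(S_U)$. So
for $\mu$ minimal in $U$ there is an exact sequence
\begin{equation}\label{step}
0\to M_{U\setminus\{\mu\}}\to M_U\to M(S_\mu)\to0 .
\end{equation}
By (a) and Proposition \ref{concentration}, $M(S_\mu)$ has a basis in degree
$|\mu|$.

It follows by induction that, for any $\mu\in X$, the module $M_{>\mu}$ lives
in degrees $>|\mu|$. Thus $V(\mu)=0$ if $\mu\notin\Pi_\lambda$. If
$\mu\in\Pi_\lambda$, then $V(\mu)$ maps isomorphically onto the part of degree
$|\mu|$ in $M(S_\mu)$. Hence $R\otimes V(\mu)$ maps isomorphically onto
$M(S_\mu)$, and it splits each sequence \eqref{step}. In particular
$\dim V(\lambda)=1$. Induction on the size of $U$ now gives
\[
M_U=\bigoplus_{\mu\in U}R\otimes V(\mu).
\]
For $U=\Pi_\lambda$ this says $M=R\otimes V$. Finally, $c-\mu$ kills
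$M(S_\mu)$ by (c). So it maps $V(\mu)$ into the part of degree $|\mu|+2$ in
$M_{>\mu}$, which is $\bigoplus_iV(\mu+\alpha_i)$.
\end{proof}

\subsection{}
The second basis comes from the action of the whole group $G$.

\begin{lemma}\label{invariant}
Let $A\in P(\Gr)$ and $V=F(A)$. There is a polynomial map $u:\fh\to\GL(V)$,
with polynomial inverse, such that the function
$t\mapsto u(t)(t+e)u(t)^{-1}$ is constant on $W$-orbits.
\end{lemma}

\begin{proof}
We may take $A=\IC_\lambda$. Lift a homogeneous basis of $H^\bullet(A)$ to
$H^\bullet_G(A)$. By Lemma \ref{parity} and (A3), this is possible, the lifts
form a basis over $H^\bullet(BG)$, and their images form a basis of
$H_T^\bullet(A)$ over $R$. Since $\cL$ is $G$-equivariant, the matrix of $c$
in this basis has entries in $H^\bullet(BG)=R^W$. Take for $u$ the change of
basis between this basis and a basis of $V$.
\end{proof}

\section{Weyl group symmetry and the Chevalley relations}

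\subsection{}
If $V$ is a representation of $G^\vee$, a map $u$ as in Lemma \ref{invariant}
exists by Kostant's theorem \cite[Theorem 1.2]{Ko}: one conjugates $t+e$ into
his slice. We need the converse, whose proof does not use that theorem.

\begin{prop}\label{chevalley}
Let $V$ be an $e$-module. Suppose that there is a polynomial map
$u:\fh\to\GL(V)$, with polynomial inverse, such that
$D(t)=u(t)(t+e)u(t)^{-1}$ is constant on $W$-orbits. Then the $e$-module
structure on $V$ comes from a representation of $G^\vee$.
\end{prop}

\begin{proof}
Fix $i$. Choose $\tau\in\fh$ such that $\alpha_i(\tau)=0$ and the numbers
$\alpha_j(\tau)$, $j\ne i$, are positive reals, linearly independent over
$\Q$. For $\beta\in X$ the number $\beta(\tau)$ is then real, and it vanishes
only if $\beta\in\Q\alpha_i$.

\smallskip
\textsc{Step 1.} The $i$-th simple reflection fixes $\tau$ and sends $h_i$ to
$-h_i$. So $D(x\tau+yh_i)$ is an even function of $y$, and its derivative at
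$y=0$ is zero. Conjugating this derivative by $u(x\tau)^{-1}$, we obtain
\begin{equation}\label{wall}
[\,x\tau+e,\ g(x)\,]=h_i,\qquad\text{where}\quad
g(x)=(u^{-1}\partial_{h_i}u)(x\tau)\in\End(V)[x].
\end{equation}
Give $x$ degree $2$, and give an endomorphism of weight $\beta$ degree
$|\beta|$. Then $x\tau+e$ has degree $2$ and $h_i$ has degree $0$. The
commutator identity therefore remains true when we replace $g$ by its
component of degree $-2$. After doing so, $g=\sum_{k\ge0}x^kg_k$ with $g_k$ of
degree $-2k-2$.

\smallskip
\textsc{Step 2.} Write $g=\sum_{s\in\mathbb R}g^s$, where
$[\tau,g^s]=sg^s$. The components of \eqref{wall} are
\[
sx\,g^s+[e_i,g^s]+\sum_{j\ne i}[e_j,g^{s-\alpha_j(\tau)}]=\delta_{s,0}\,h_i .
\]
Suppose that the least $s$ with $g^s\ne0$ is negative. For this $s$ we get
$sx\,g^s=-[e_i,g^s]$. This is impossible, since the left side is a polynomial
in $x$ of higher degree than the right side. Hence $g^s=0$ for $s<0$, and the
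equation for $s=0$ reads
\[
[e_i,g^0]=h_i .
\]

\textsc{Step 3.} The coefficient $g_k^0$ commutes with $\tau$ and has degree
$-2k-2$, so it has weight $-(k+1)\alpha_i$. Put $f_i=g_0^0$. Then
$[e_i,f_i]=h_i$, so $e_i,h_i,f_i$ define an action of $\fsl_2$ on $V$, and
hence on $\End(V)$. For $k>0$, the vector $g_k^0$ has negative $h_i$-weight
and is killed by $\ad e_i$. Since $\End(V)$ is finite-dimensional, $g_k^0=0$.

If $g\ne0$, let $g_d$ be its leading coefficient. The coefficient of $x^{d+1}$
in \eqref{wall} gives $[\tau,g_d]=0$, that is, $g_d=g_d^0$. Hence $d=0$. In
all cases, then, $g=f_i$, and \eqref{wall} becomes $[e,f_i]=h_i$. Separating
weights, we find
\[
[e_j,f_i]=\delta_{ij}h_i\qquad\text{for all }j.
\]

\textsc{Step 4.} We now have operators $f_i$ for all $i$. The Serre relations
follow in the usual way. For $j\ne i$, the vector $e_j\in\End(V)$ is killed by
$\ad f_i$ and has $h_i$-weight $\alpha_j(h_i)$. By $\fsl_2$-theory it is
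killed by $(\ad e_i)^{1-\alpha_j(h_i)}$. In the same way,
$(\ad f_i)^{1-\alpha_j(h_i)}f_j=0$. By (A5), $V$ is a $\fg^\vee$-module. Its
weights lie in $X$, so it is a representation of $G^\vee$.
\end{proof}

\subsection{}
The next standard fact shows that this representation is unique and
functorial.

\begin{lemma}\label{borel}
A morphism of $e$-modules between two representations $V,V'$ of $G^\vee$
commutes with $G^\vee$.
\end{lemma}

\begin{proof}
It is a vector of weight zero in $\Hom(V,V')$ that is killed by every $e_i$.
Such a vector generates a trivial subrepresentation.
\end{proof}

By Proposition \ref{normal}, Lemma \ref{invariant} and the two results above,
$F$ is a functor $P(\Gr)\to\Rep(G^\vee)$ whose composite with the forgetful
functor is $H^\bullet$.

\section{Irreducibility and convolution}

\subsection{}
We first identify the images of the simple objects.

\begin{prop}\label{irreducible}
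For every $\lambda\in X^+$ we have $F(\IC_\lambda)\cong V_\lambda$.
\end{prop}

\begin{proof}
Put $A=\IC_\lambda$. By Proposition \ref{normal} and complete reducibility,
$F(A)$ is the direct sum of one copy of $V_\lambda$ and of some modules
$V_\mu$ with $\mu<\lambda$. Suppose that such a $V_\mu$ occurs. The projection
onto it gives a surjection of $R[c]$-modules $p:H_T^\bullet(A)\to\wt V_\mu$.
By \S\ref{first}(b) there is an exact sequence
\[
0\to M(\oO_\lambda\setminus\oO_\mu)\to H_T^\bullet(A)\to M(\oO_\mu)\to0 .
\]
By \S\ref{first}(c), the first term is killed by a product of operators
$c-\nu$ with $\nu\notin\Pi_\mu$. These operators are injective on $\wt V_\mu$,
because $\Spec\wt V_\mu=\Pi_\mu$. Hence $p$ factors through $M(\oO_\mu)$.
Reducing modulo $R_+$, we get a surjection of graded spaces
$H^\bullet(\oO_\mu,A)\to V_\mu$. In particular, $H^{|\mu|}(\oO_\mu,A)\ne0$.

On the other hand, each orbit $O_\nu\subset\oO_\mu$ is different from
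$O_\lambda$. By (A1), the stalks of $A$ on it lie in degrees $<-|\nu|$. As
$O_\nu$ has real dimension $2|\nu|$, we have $H_c^k(O_\nu,A)=0$ for
$k\ge|\nu|$, and so for $k=|\mu|$. Therefore $H^{|\mu|}(\oO_\mu,A)=0$, a
contradiction.
\end{proof}

Both categories are semisimple, and their simple objects have only scalar
endomorphisms. The proposition therefore shows that \emph{$F$ is an
equivalence of categories}.

\subsection{}\label{convolution}
The map $m$ commutes with the compact torus $T_c$. In this subsection we
compute equivariant cohomology with $T_c$, as (A3) allows.

\begin{prop}\label{monoidal}
If $A,B\in P(\Gr)$, then $A*B\in P(\Gr)$, and the K\"unneth map
$F(A)\otimes F(B)\to F(A*B)$ commutes with $G^\vee$.
\end{prop}

\begin{proof}
We may take $A=\IC_\lambda$ and $B=\IC_\mu$. Consider the convolution variety
\[
Y=\{(g\cdot0,\ g\cdot y)\mid g\in G(\cK),\ g\cdot0\in\oO_\lambda,\
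y\in\oO_\mu\}\subset\Gr\times\Gr .
\]
It is projective and $G(\cO)$-stable, and it is a bundle over $\oO_\lambda$
with fibre $\oO_\mu$. Since $G(\cK)=\Omega\cdot G(\cO)$, the map
$(x,y)\mapsto(x,xy)$ is a $T_c$-equivariant homeomorphism
$\oO_\lambda\times\oO_\mu\to Y$. It turns $m$ into the second projection
$p_2$, and $A\boxtimes B$ into the intersection complex of $Y$. Now apply (A1)
to $p_2$. The $G(\cO)$-orbits being simply connected, $A*B$ is equivariantly a
finite direct sum of complexes $\IC_\nu[n]$.

The equivariant K\"unneth map
\[
H_T^\bullet(A)\otimes_RH_T^\bullet(B)\longrightarrow
H_T^\bullet(A\boxtimes B)=H_T^\bullet(A*B)
\]
is an isomorphism: both sides are free by (A3), and modulo $R_+$ it is
\eqref{kunneth}. On the right, $c$ acts as the class $m^*c$. The restriction
of this class to a fixed point $(\nu,\nu')$ is $\nu+\nu'$, by
\eqref{restriction}. The class $c\otimes1+1\otimes c$ has the same
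restrictions. By freeness and (A4), the two classes act in the same way. We
thus have an isomorphism of $R[c]$-modules
\begin{equation}\label{product}
\bigl(F(A)\otimes F(B)\bigr)^{\sim}\xrightarrow{\ \sim\ }H_T^\bullet(A*B).
\end{equation}

A summand $\IC_\nu[n]$ of $A*B$ contributes a summand $\wt V_\nu[n]$ to the
right side. Lemma \ref{tilde}(ii) gives $n=0$, so $A*B\in P(\Gr)$. By Lemma
\ref{tilde}(i), the map \eqref{product} now comes from an isomorphism of
$e$-modules $F(A)\otimes F(B)\to F(A*B)$. Reduction modulo $R_+$ shows that
this isomorphism is \eqref{kunneth}. It commutes with $G^\vee$ by Lemma
\ref{borel}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Parts (i) and (ii) follow from Propositions \ref{irreducible} and
\ref{monoidal}, since \eqref{kunneth} respects associativity and units. The
flip $F(A)\otimes F(B)\to F(B)\otimes F(A)$ commutes with $G^\vee$. As $F$ is
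fully faithful, the flip comes from a unique isomorphism $A*B\to B*A$.
Naturality, the symmetry and hexagon axioms, and rigidity all hold in
$\Rep(G^\vee)$, so they hold in $P(\Gr)$. This proves (iii). \qed

\subsection{A formula for the commutativity constraint}\label{gelfand}

This complement is not needed for the theorem. The construction is that of
\cite[\S2.3]{Gi}; for the signs it involves, compare \cite{LY} and
\cite[\S2]{Zh}.

Let $\theta$ be an anti-involution of $G$ that preserves $K$ and is the
identity on $T$. It acts on $\Omega$ pointwise. It fixes $X$, preserves each
$O_\lambda$, and satisfies $\theta(kxk^{-1})=k^{-1}\theta(x)k$ for $k\in T_c$.
Choose an isomorphism $\iota:\theta^*\IC_\lambda\to\IC_\lambda$. Together with
pull-back by $\theta$, it gives a degree-preserving automorphism $\Theta$ of
$H_T^\bullet(\IC_\lambda)$, semilinear for $t\mapsto-t$. Restriction to the
fixed points shows that $\Theta$ anticommutes with $c$, and hence with every
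$c-\mu$. So $\Theta$ preserves the weight spaces of $F(\IC_\lambda)$ and
anticommutes with $e$.

Let $\varepsilon$ act in degree $k$ by $\varepsilon(k)=(-1)^{k(k-1)/2}$. It
also anticommutes with $e$. By Lemma \ref{borel} and Proposition
\ref{irreducible}, $\varepsilon\Theta$ is a scalar on $F(\IC_\lambda)$.
Rescale $\iota$ so that $\Theta=\varepsilon$ there. Doing this for each
$\lambda$ gives a natural isomorphism $\iota:\theta^*\to\mathrm{id}$ on
$P(\Gr)$. Since $\theta$ reverses products, we can form the composite
\[
A*B\xrightarrow{\ \iota^{-1}*\iota^{-1}\ }\theta^*A*\theta^*B
\cong\theta^*(B*A)\xrightarrow{\ \iota\ }B*A .
\]
For $x\in H^k(A)$ and $y\in H^l(B)$, it sends $x\otimes y$ to
\[
\varepsilon(k)\,\varepsilon(l)\,(-1)^{kl}\,\varepsilon(k+l)\;y\otimes x
=y\otimes x,
\]
where $(-1)^{kl}$ is the Koszul sign. It is therefore the constraint of
Theorem \ref{main}(iii).

\section{Appendix: General theorems}

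Apart from the geometry in \S\ref{grass} and the basic representation theory
of semisimple Lie algebras, these are the results used without proof. All
varieties are complex and quasi-projective.

\medskip\noindent
{\bf (A1) Intersection complexes.} Let $Y$ be irreducible. The complex
$\IC(Y)$ is Verdier self-dual and is a topological invariant of $Y$. On a
non-open stratum of dimension $d$, its stalks lie in degrees $<-d$ \cite{GM}.
Let $p:Y\to Y'$ be a projective morphism, equivariant for a linear algebraic
group. Then $p_*\IC(Y)$ is, in the equivariant derived category, a finite
direct sum of shifts of simple perverse sheaves. If $p$ is birational,
$\IC(Y')$ is one of the summands. See \cite[6.2.5]{BBD} and \cite[5.3]{BL}. (On
each $\oO_\lambda$, the group $G(\cO)$ acts through a linear algebraic
quotient.)

\medskip\noindent
{\bf (A2) Cell decompositions} \cite{BB}. Let $\C^*$ act on a smooth
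projective variety with finitely many fixed points. Then the attracting sets
are affine spaces, and they are the successive differences of a filtration by
closed subvarieties.

\medskip\noindent
{\bf (A3) Equivariant cohomology} \cite{BL}. Let $L$ be a connected reductive
group acting on $Y$. The forgetful functor on $L$-equivariant perverse sheaves
is fully faithful. For an equivariant constructible complex $A$ there is a
spectral sequence
\[
H^p(BL)\otimes H_c^q(Y,A)\Longrightarrow H_{L,c}^{p+q}(Y,A).
\]
If $H_c^\bullet(Y,A)$ lies in degrees of one parity, the sequence degenerates.
In that case a homogeneous basis of $H_c^\bullet(Y,A)$ lifts to
$H_{L,c}^\bullet(Y,A)$, and any homogeneous lift is a basis over
$H^\bullet(BL)$. The same statements hold for a maximal compact subgroup of
$L$, which has the same equivariant cohomology. Restriction to $T$ identifies
$H^\bullet(BG)$ with $R^W$.

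\medskip\noindent
{\bf (A4) Localization.} Let $Y$ be a $T$-stable locally closed subset of a
projective $T$-variety, and let $A$ be an equivariant constructible complex on
$Y$. The kernel of the restriction map
$H_{T,c}^\bullet(Y,A)\to H_{T,c}^\bullet(Y^T,A)$ is a torsion $R$-module. This
is \cite[Theorem 6.2]{GKM}, applied to the extension of $A$ by zero. We also
use the classical equality of Euler characteristics $\chi_c(Y)=\chi_c(Y^T)$.

\medskip\noindent
{\bf (A5) Serre's presentation} \cite[\S18]{Hu}. The Lie algebra $\fg^\vee$ is
generated by the $e_i,f_i,h_i$, with defining relations
\begin{gather*}
[h_i,h_j]=0,\quad [h_i,e_j]=\alpha_j(h_i)e_j,\quad
[h_i,f_j]=-\alpha_j(h_i)f_j,\quad [e_j,f_i]=\delta_{ij}h_i,\\
(\ad e_i)^{1-\alpha_j(h_i)}e_j=(\ad f_i)^{1-\alpha_j(h_i)}f_j=0
\qquad(i\ne j).
\end{gather*}

\end{document}
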